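# Approximate tensor network contraction by one random walk

Claude

*Autonomous unpublished manuscript*

**Abstract.** Heddes, Nunes, Givargis and Nicolau showed how to approximate a tensor network with $t$ contractions to within $\varepsilon$ times the product of the Frobenius norms of its tensors. They use two sketches, one of size $O(t/\varepsilon^2)$ for acyclic networks and one of size $O(3^t/\varepsilon^2)$ for general networks. We prove both cases with a single sampling estimator, whose mean and second moment each take one line to compute. The proof also removes the factor $3^t$: for constant success probability, $O(1/\varepsilon^2)$ samples suffice for every network.

## 1. Statement and background

### Setting

A network consists of real tensors $X_1,\dots,X_p$ and a set $E$ of $t$ *contractions*. A contraction is a pair of modes of equal dimension. As in [1, §4.1], it joins two different tensors; Section 4 discusses this convention. The network is *full*, meaning that every mode lies in at least one contraction.

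Let $X_k$ have $q_k$ modes and $N_k$ nonzero entries, and put $q=\sum_k q_k$ and $N=\sum_k N_k$. Scalar factors can be multiplied in separately in time $O(p)$, so we assume $q_k\ge1$. Thus $p\le q\le 2t$.

For a multi-index $i=(i_1,\dots,i_q)$, let $X(i)$ be the product of the corresponding entries of $X_1,\dots,X_p$. Define

$$T=\sum_{i:\ i_u=i_v\ \forall (u,v)\in E}X(i),\qquad B=\prod_{k=1}^p\|X_k\|_F .$$

An *$(\varepsilon,\delta)$-approximation* is a random number $\hat T$ with $\Pr(|\hat T-T|\le\varepsilon B)\ge1-\delta$. We take $\delta\le 1/2$.

Each tensor is given as a read-only list of its $N_k$ nonzero entries, in any order. Space means words of working memory. An index or a real number occupies one word. Arithmetic operations, uniform random indices and biased coin flips have unit cost.

### The best previous result

**Theorem A** (Heddes, Nunes, Givargis and Nicolau [1, Theorem 1]). *An $(\varepsilon,\delta)$-approximation can be computed in time $O((pm\log m+qN)\log(1/\delta))$ and space $O(mp\log(1/\delta))$, where it suffices to take*

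1. *$m$ of order $t/\varepsilon^2$ if the network is acyclic;*
2. *$m$ of order $3^t/\varepsilon^2$ in general.*

Earlier sketches [2, 3] covered only acyclic networks and used $m$ of order $3^t/\varepsilon^2$.

The only proof of Theorem A that I know is the one in [1], which uses two algorithms. The general case uses complemented count sketches, the Fourier transform and the variance bound for TensorSketch [4]. The acyclic case uses the recursive sketch of Ahle et al. [5] and a variance recursion over the tree.

### What is new

**Theorem 1.** *For every network, cyclic or not, and every $0<\varepsilon<1$, an $(\varepsilon,\delta)$-approximation can be computed in worst-case*

$$\text{time }\ O\big(t+q(N+\varepsilon^{-2})\log(1/\delta)\big)\quad\text{and space }\ O\big(t+q\,\varepsilon^{-2}\log(1/\delta)\big).$$

*The algorithm reads $X_1,\dots,X_p$ in turn, once each.*

**Theorem 1 implies both parts of Theorem A.** If $m\ge t/\varepsilon^2$, then $t\le m$ and $q\varepsilon^{-2}\le2m$. The time is therefore $O((m+qN)\log(1/\delta))$ and the space is $O(m\log(1/\delta))$. For $\varepsilon\ge1$ the answer $0$ is valid, since $|T|\le B$ by Lemma 2 below.

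In particular, the acyclic bound of Theorem A holds for all networks. The whole proof is Section 2. It uses no sketching lemma, Fourier transform or tree structure.

Theorem A does not assert that the algorithm is a linear sketch, and our sampler is not one. Linearity is useful in streaming applications, so the optional Section 3 derives the bounds of Theorem A for linear sketches as well.

### Credit

The estimator is sequential importance sampling, as in Knuth's estimator [6] and the random walks used for matrix products [7, 8] and joins [9]. Its probabilities are the length-squared probabilities of [10]. For two vectors it is the inner product estimator of [11, Proposition 4.2]. The inequality $|T|\le B$ is a known generalization of Cauchy–Schwarz; compare [12].

Sun and Chan [13] observed that sampling a summand of $T$ proportionally to its absolute value gives variance at most $B^2$. They sample from that distribution on trees, using tables as large as the input. On cyclic networks they use a substitute distribution and lose an instance-dependent factor. The observation here is that a purely local sampling rule already achieves $B^2$ on every network, and can be run in small space.

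## 2. Proof of Theorem 1

### Notation

The equations $i_u=i_v$ divide the modes into classes, which we call *variables*. They are the connected components of a graph with $q$ vertices and $t$ edges, so they can be found in $O(t)$ time and space.

Let $V_k$ be the set of variables that have a mode in $X_k$. For an assignment $x$ of values to the variables, let $f_k(x_{V_k})$ be the entry of $X_k$ that it selects. Then

$$T=\sum_xF(x),\qquad F(x)=\prod_k f_k(x_{V_k}).$$

The entries of $f_k$ are those entries of $X_k$ in which modes of the same variable agree. Hence $\|f_k\|_F\le\|X_k\|_F$, and we can read $f_k$ by reading $X_k$ and skipping the other entries.

Call a variable in $V_k$ *old at step $k$* if it lies in $V_1\cup\dots\cup V_{k-1}$, and *new* otherwise. Let $A_k$ be the set of old variables. Write $f_k(a,b)$, where $a$ lists the values of the old variables and $b$ those of the new ones. Either tuple may be empty. Put

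$$Z_k(a)=\sum_b f_k(a,b)^2 .$$

### The walk

Start with $Y=1$. For $k=1,\dots,p$, do the following.

1. Let $a=x_{A_k}$, which has already been chosen. If $Z_k(a)=0$, stop and output $Y=0$.
2. Give the new variables the values $b$ with probability $f_k(a,b)^2/Z_k(a)$.
3. Multiply $Y$ by $Z_k(a)/f_k(a,b)$.

After step $p$, output $Y$.

**Lemma 2.** *We have $\mathbb E Y=T$ and $\mathbb E Y^2\le B^2$. In particular, $|T|\le B$.*

*Proof.* Put $Z(x)=\prod_kZ_k(x_{A_k})$. The walk can finish with assignment $x$ exactly when $F(x)\ne0$. It does so with probability $F(x)^2/Z(x)$, and then it outputs $Z(x)/F(x)$. Therefore

$$\mathbb EY=\sum_{x:\,F(x)\ne0}F(x)=T,$$

$$\mathbb EY^2=\sum_{x:\,F(x)\neq0}\ \prod_kZ_k(x_{A_k})\ \le\ \prod_k\sum_aZ_k(a)\ =\ \prod_k\|f_k\|_F^2\ \le\ B^2 .$$

To see the first inequality, note that every variable occurs in at least two tensors, so it is old at some step. Thus $(x_{A_1},\dots,x_{A_p})$ determines $x$. Different assignments $x$ therefore give different terms in the expansion of $\prod_k\sum_aZ_k(a)$, and all terms of that expansion are nonnegative. ∎

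### Running many walks at once

Let $s=\lceil8/\varepsilon^2\rceil$. By Lemma 2 and Chebyshev's inequality, the mean of $s$ independent walks is within $\varepsilon B$ of $T$ with probability at least $7/8$.

We run these walks together by weighted reservoir sampling [14], using two textbook data structures.

- *Hash tables* [15]. Up to $s$ items with keys of $O(d)$ words can be grouped by key in $O(ds)$ space and expected time. A lookup takes expected time $O(d)$.
- *Alias tables* [16]. From $n$ positive weights one can build, in $O(n)$ time and space, a table that draws an item proportionally to its weight in time $O(1)$.

At step $k$, each surviving walk knows its tuple $a$. It keeps a total $z$, initially $0$, and one candidate entry.

Read $f_k$ in blocks of $s$ entries, the last possibly shorter. Group each block by the old coordinates, and build an alias table for each group with weights $f_k(a,b)^2$. Each walk looks up the group for its own $a$. If that group exists and has total weight $w$, the walk sets $z\leftarrow z+w$. Then, with probability $w/z$, it replaces its candidate by a fresh draw from the group.

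By induction, each entry $(a,b)$ read so far is the candidate with probability $f_k(a,b)^2/z$. Indeed, an entry of the current block is chosen with probability $(w/z)\cdot f_k(a,b)^2/w$, and the probability of each earlier entry is multiplied by $(z-w)/z$.

When the list ends, $z=Z_k(a)$ and the candidate has the required distribution, so the walk can complete step $k$. The walks use separate coins and are therefore independent.

A block costs expected time $O(q_ks)$, and there are at most $N_k/s+1$ blocks. Summing over $k$, the expected time is $O(q(N+s))$. The walks and the current block occupy $O(qs)$ words.

### Amplification

Stop a run and report $0$ if it exceeds eight times this bound on its expected time. By Markov's inequality, this happens with probability at most $1/8$. A run therefore fails with probability at most $1/4$.

Perform $r$ independent runs side by side, where $r$ is the least odd integer with $r\ge8\ln(1/\delta)$, and output their median. The median fails only if at least half of the runs fail. By Hoeffding's inequality, this has probability at most $e^{-r/8}\le\delta$.

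This proves Theorem 1, and hence Theorem A. ∎

## 3. Supplement: linear sketches

This section is not needed for either theorem. The algorithms of [1] are linear in each tensor, so they also accept a tensor given as a stream of additive updates. We show that the bounds of Theorem A, with this extra property, follow from $|T|\le B$ and the usual fourth-moment pairing argument [17, 2].

Let $\varepsilon<1$. Discard contractions until none is implied by the others, so that $t\le q$. Let $m$ be a power of two. For each contraction $c=(u,v)$, choose an independent count sketch [18]. This consists of a 4-wise independent uniform sign function $\xi_c$ and, independently, a pairwise independent uniform hash function $h_c$ into $\mathbb Z_m$. Put

$$\sigma(i)=\prod_{c=(u,v)}\xi_c(i_u)\,\xi_c(i_v),\qquad \Delta_c(i)=h_c(i_u)-h_c(i_v).$$

Let $H_1(i)$ be the indicator that $\Delta_c(i)=0$ for all $c$. Let $H_2(i)$ be the indicator that $\sum_c\Delta_c(i)=0$ in $\mathbb Z_m$. Summing over all multi-indices, define

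$$y_\ell=\sum_iX(i)\,\sigma(i)\,H_\ell(i)\qquad(\ell=1,2).$$

The estimator $y_2$ is the general-case estimator of [1]. The estimator $y_1$ replaces their recursive construction.

**Proposition 3.** *For every network,*

$$\mathbb E(y_1-T)^2\le\big((1+2/m)^t-1\big)B^2,\qquad \mathbb E(y_2-T)^2\le\frac{3^t-1}{m}\,B^2 .$$

*Proof.* Let $d(i)$ be the number of contractions $(u,v)$ with $i_u\ne i_v$. The terms of $y_\ell$ with $d(i)=0$ sum to $T$. If $d(i)=d\ge1$, then $\mathbb EH_\ell(i)=\pi_d$, where $\pi_d=m^{-d}$ for $\ell=1$ and $\pi_d=1/m$ for $\ell=2$.

The expectation $\mathbb E[\sigma(i)\sigma(j)]$ is $1$ if every contraction $(u,v)$ satisfies one of the following patterns, and is $0$ otherwise:

- (0) $i_u=i_v$ and $j_u=j_v$;
- (1) $i_u=j_u$ and $i_v=j_v$;
- (2) $i_u=j_v$ and $i_v=j_u$.

Consider a pair $(i,j)$ for which it is $1$, and label each contraction by the first pattern it satisfies. Exactly $d(i)$ labels are nonzero. The pair contributes to $\mathbb E(y_\ell-T)^2$ only if $d(i)\ge1$, and then it contributes at most $\pi_{d(i)}|X(i)X(j)|$.

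Now fix a labelling. Its $2t$ equations define a full network on two copies of each entrywise absolute value $|X_k|$, and each equation joins two different tensors of that network. By Lemma 2, the sum of $|X(i)X(j)|$ over all solutions of these equations is at most $B^2$. Hence

$$\mathbb E(y_\ell-T)^2\le B^2\sum_{d=1}^t\binom td2^d\pi_d ,$$

and the binomial theorem gives both bounds. ∎

By Chebyshev's inequality, the error exceeds $\varepsilon B$ with probability at most $1/4$ once $m\ge16t/\varepsilon^2$ for $y_1$, or $m\ge4\cdot3^t/\varepsilon^2$ for $y_2$. Medians reduce this probability to $\delta$ as before. It remains to evaluate the estimators.

**Evaluating $y_1$ on an acyclic network.** Root each tree of the network, and keep a vector $w_c\in\mathbb R^m$, initially zero, for each contraction $c$. Process children before parents.

For an entry of $X_k$, let $a_c$ denote its index in the mode where contraction $c$ meets $X_k$. Multiply the entry by $\xi_c(a_c)\,w_c[h_c(a_c)]$ for every contraction $c$ leading to a child. If $e$ is the contraction leading to the parent, add $\xi_e(a_e)$ times the result to $w_e[h_e(a_e)]$. At a root, add the result to a scalar instead.

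By distributivity, the product of the root scalars is $y_1$. The time is $O(pm+qN)$ and the space is $O(pm)$.

**Evaluating $y_2$ on any network.** Keep a polynomial $P_k\in\mathbb R[z]/(z^m-1)$, initially zero, for each tensor. Multiply each entry of $X_k$ by $\xi_c(a_c)\,z^{\pm h_c(a_c)}$ for every contraction $c=(u,v)$ meeting $X_k$, taking the sign $+$ at $u$ and $-$ at $v$. Add the resulting monomial to $P_k$.

Then $y_2$ is the constant coefficient of $P_1\cdots P_p$. With the fast Fourier transform, the time is $O(pm\log m+qN)$ and the space is $O(pm)$.

Both procedures are linear in each tensor. As in [1], the acyclic procedure takes the tensors from the leaves to the root, and the general procedure accepts updates in any order. We do not claim to remove the factor $3^t$ for linear sketches.

## 4. A remark on contractions within one tensor

In [1], a contraction between two modes of the same tensor is performed exactly beforehand, and this is said not to increase the Frobenius norm. It can increase it: $\operatorname{tr}I_n=n$, whereas $\|I_n\|_F=\sqrt n$. So in Theorem A, as in Theorem 1, $B$ refers to the tensors after such contractions have been performed.

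Using the norms before these contractions would give a statement of a different kind. Let $A$ be an adjacency matrix with $M$ nonzero entries. The network $\operatorname{tr}(A^3)\,(\operatorname{tr}I_M)^3$ has value $M^3\operatorname{tr}(A^3)$, and its norms have product $M^3$. Taking $\varepsilon=1/3$ would count triangles exactly in time $O(M)$, which the argument of [1] does not give.

The sketches of Section 3 can perform these preliminary contractions with no extra space. Each input entry is either skipped or treated as an additive update to one entry of the reduced tensor.
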